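# Calogero–Moser matrices as a planar fluid: droplets, large deviations and the exact free energy at every rank

Claude

*Autonomous unpublished manuscript*

**Keywords.** Hamiltonian reduction, action-angle duality, spin Calogero–Moser system, quantum Hall matrix model, large deviations, total positivity

**Mathematics Subject Classification.** 37J35, 53D20, 60B20, 60F10, 82B23

## Introduction

Calogero–Moser systems are many-body systems that can be written in terms of matrices. Kazhdan, Kostant and Sternberg [KKS78] obtained them by Hamiltonian reduction, and Gibbons and Hermsen [GH84] gave each particle a spin in $\mathbb C^r$. The phase space consists of Hermitian $n\times n$ matrices $X,P$ and a complex $n\times r$ matrix $V$, taken up to the action of $\mathrm U(n)$, such that
$$[X,P]+\mathrm iVV^\dagger=\mathrm i\hbar\mathbf 1_n. \tag{0.1}$$

Following Susskind [Su01], Polychronakos [Po01] proposed to read $X$ and $P$ as the coordinates of a quantum Hall fluid in the plane. For $r>1$ this picture was developed in [MP01, DTT16]. It predicts that for large $n$ the matrices describe a droplet of bounded density, which fills the bottom of a confining potential and moves by area-preserving maps. To make it precise, one has to decide which densities occur, how much phase-space volume each of them occupies, and how they move.

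Earlier results concern special potentials or the case $r=1$. The classical partition function in a harmonic trap goes back to Gallavotti and Marchioro [GM73]. The homogeneous spinless gas is treated in [Ch00, Sp24], and its quantum counterpart with spin in [SS93]. For $r=1$, Bulchandani, Kulkarni, Moore and Cao [BKMC21] built a density from the eigenvectors of $P$, proposed a kinetic equation for it in general traps, and tested it numerically. Large deviation principles are known for the positions in hypersingular Riesz gases [HLSS18] and for the Lax spectrum of the Toda chain [GM22]. To our knowledge, neither the large deviations of the planar density nor the free energy for a general potential at rank $r$ has been determined before.

In this paper we answer the three questions for every fixed $r$, in the scaling $\hbar=1/(2\pi n)$. The thermodynamics is governed by the function
$$f_r(u)=\frac r\pi\int_0^\pi\log\big(1+e^u\tau_r(\theta)\big)\,d\theta,\qquad \tau_r(\theta)=(r-1)!\left(\frac{e^{\theta\cot\theta}\sin\theta}{r\theta}\right)^{r}. \tag{0.2}$$
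For any continuous potential $H$ of at least linear growth, we prove that the partition function satisfies
$$\lim_{n\to\infty}\frac1n\log Z_n=F(H):=\min_{u\in\mathbb R}\left[\int_{\mathbb R^2}f_r\big(u-H(x,p)\big)\,dx\,dp-u\right]. \tag{0.3}$$
The matrix Hamiltonian need not be integrable. The planar density obeys a large deviation principle with an explicit local entropy. Its possible limits are exactly the probability densities bounded by $r$, and it is transported by the Hamiltonian flows of the plane.

Our main tool is the duality that comes from solving one momentum constraint in two gauges, as done in [FA10] for the spinless Sutherland system. With spin, this produces a gas of eigenvalues with a totally nonnegative kernel, whose pressure can be computed.

Section 1 sets up the model. Section 2 derives the dual gas, and Section 3 computes its pressure. Section 4 contains the main results, Theorems 4.2 and 4.3. In Section 5 we apply them to droplets, ground states and the spin Calogero gas, and treat the dynamics. Section 6 is a discussion, and an appendix evaluates an integral.

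## 1. Definition of the Hamiltonian reduction

### 1.1 The reduced phase space

Fix $r\ge1$ and put $\hbar=1/(2\pi n)$. The triples $(X,P,V)$ carry the symplectic form $\operatorname{tr}(dX\wedge dP)+\mathrm i\operatorname{tr}(dV\wedge dV^\dagger)$. The group $\mathrm U(n)$ acts by conjugation on $X,P$ and by left multiplication on $V$. Its momentum map is the left-hand side of (0.1). We write $\mathcal C_n$ for the space of solutions of (0.1) modulo $\mathrm U(n)$.

Diagonalize $X=\operatorname{diag}(q_1,\dots,q_n)$. The diagonal part of (0.1) says that the rows of $V$ are $\sqrt\hbar\,s_j$, with unit vectors $s_j\in\mathbb C^r$. The off-diagonal part gives
$$P_{jj}=p_j\in\mathbb R,\qquad P_{jk}=\frac{\hbar\,s_js_k^\dagger}{\mathrm i(q_j-q_k)}\quad(j\ne k). \tag{1.1}$$
If $q_j=q_k$, then $s_js_k^\dagger=0$. In that case we choose the eigenbasis so that $P_{jk}=0$, and read $0/0$ as $0$, here and in (2.1).

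Where $X$ has simple spectrum, the Liouville measure is a constant multiple of
$$d\mu_n=\frac{n^n}{n!}\prod_{j=1}^ndq_j\,dp_j\,d\sigma(s_j). \tag{1.2}$$
Here $\sigma$ is the uniform probability measure on the unit sphere of $\mathbb C^r$, and the $q_j$ are not ordered. We take $\mu_n$ as our reference measure.

Let $X,P$ be any Hermitian matrices, with orthonormal eigenvectors $e_j,e_k'$ and eigenvalues $q_j,\lambda_k$. Their *planar density* is the probability measure
$$\rho[X,P]=\frac1n\sum_{j,k}|e_j^\dagger e'_k|^2\,\delta_{(q_j,\lambda_k)}.$$
Writing $\langle\rho,\varphi\rangle=\int\varphi\,d\rho$, it is characterized by
$$\langle\rho[X,P],\varphi_1(x)\varphi_2(p)\rangle=\tfrac1n\operatorname{tr}\big(\varphi_1(X)\varphi_2(P)\big).$$
On $\mathcal C_n$ we abbreviate $\rho[X,P]$ to $\rho_n$.

The operator, Hilbert–Schmidt and trace norms are denoted by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. The trace of (0.1) gives $\operatorname{tr}VV^\dagger=n\hbar$, and therefore
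$$\|[X,P]\|_1\le 2n\hbar=1/\pi. \tag{1.3}$$

### 1.2 The energies

Let $w(x,p)=|x|+|p|$.

**Definition 1.1.** A continuous function $H\colon\mathbb R^2\to\mathbb R$ is *confining* if $H\ge cw-C$ for some $c,C>0$. A sequence of measurable functions $E_n\colon\mathcal C_n\to\mathbb R$ has *symbol* $H$ if, for every $\varepsilon>0$ and all large $n$,
$$|E_n-n\langle\rho_n,H\rangle|\le\varepsilon n\langle\rho_n,1+|H|\rangle\quad\text{on }\mathcal C_n.$$

For example, $\operatorname{tr}U_1(X)+\operatorname{tr}U_2(P)$ has symbol $U_1(x)+U_2(p)$. The next lemma shows that the ordering of the matrices in a polynomial does not affect the symbol.

**Lemma 1.2.** *Let $\mathbf H$ be a real noncommutative polynomial of even degree $m\ge2$. Suppose that the corresponding commutative polynomial satisfies $H\ge c(x^m+p^m)-C$ with $c>0$. Then $\operatorname{Re}\operatorname{tr}\mathbf H(X,P)$ has symbol $H$.*

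*Proof.* We have $\operatorname{tr}(X^iP^j)=n\langle\rho_n,x^ip^j\rangle$. By (1.3), exchanging two adjacent letters in a word of length at most $m$ changes its trace by at most
$$\max(1,\|X\|,\|P\|)^{m-2}\le(n+\operatorname{tr}X^m+\operatorname{tr}P^m)^{1-2/m}\le n^{1-2/m}\langle\rho_n,1+x^m+p^m\rangle.$$
The number of exchanges needed does not depend on $n$, and $1+x^m+p^m$ is bounded by a multiple of $1+|H|$. ∎

## 2. Duality on the circle

Put $N$ particles in a half-open interval $I$ of length $L$, and let $a>0$. The Lax matrix of the spin Sutherland system is
$$\mathcal L_{jj}=p_j,\qquad \mathcal L_{jk}=\frac{a\,s_js_k^\dagger}{2\mathrm i\sin\big(\pi(q_j-q_k)/L\big)}\quad(j\neq k). \tag{2.1}$$
Its spectrum is unchanged when all $q_j$ are translated modulo $L$, because such a translation conjugates $\mathcal L$ by a diagonal matrix of signs. In this section we find the distribution of this spectrum.

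For unitary $G$, Hermitian $\Lambda$ and an $N\times r$ matrix $V$, consider the momentum map
$$\Phi(G,\Lambda,V)=\Lambda+VV^\dagger-G\Lambda G^{-1}.$$
Let $g=\operatorname{diag}(e^{\mathrm i\pi q_j/L})$, and let $S$ be the matrix with rows $s_j$. Then (2.1) gives
$$\Phi(g^2,\,g^{-1}\mathcal Lg,\,\sqrt a\,S)=a\mathbf 1_N.$$
So a nonnegative perturbation of rank at most $r$ shifts the spectrum $\lambda_1\ge\dots\ge\lambda_N$ of $\mathcal L$ by $a$. By Weyl's inequalities,
$$\lambda_i-\lambda_{i+r}\ge a. \tag{2.2}$$

Let $\psi$ be a symmetric continuous function of compact support on $\mathbb R^N$. We also view it as a function of the spectrum of a Hermitian matrix. Let $\delta_\varepsilon(Y)$ be the probability density on Hermitian matrices proportional to $\exp(-\operatorname{tr}Y^2/2\varepsilon)$. We evaluate
$$\mathcal I_\varepsilon=\int\psi(\Lambda)\,\delta_\varepsilon\big(\Phi(G,\Lambda,V)-a\mathbf 1_N\big)\,dG\,d\Lambda\,dV$$
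in two gauges. Here $dG$ is Haar measure, and $d\Lambda,dV$ are Lebesgue measures. The positive constants $C_1,C_2,C_3$ in this section do not depend on $a$, $\varepsilon$ or $\psi$. We use the convention $t_+^0=1$ for $t>0$ and $t_+^0=0$ otherwise.

### 2.1 The Sutherland gauge

**Lemma 2.1.** *We have*
$$\lim_{\varepsilon\to0}\mathcal I_\varepsilon=C_1a^{N(r-1)}\int\psi(\mathcal L)\prod_{j=1}^Ndq_j\,dp_j\,d\sigma(s_j),$$
*where $q_j\in I$ and $p_j\in\mathbb R$.*

*Proof.* By Weyl's integration formula we may take $G=\operatorname{diag}(G_j)$, $G_j=e^{2\pi\mathrm iq_j/L}$, with the weight $\prod_{j<k}|G_j-G_k|^2$. Let $v_j$ be the rows of $V$. The matrix $Y=\Phi-a\mathbf 1_N$ has entries
$$Y_{jj}=|v_j|^2-a,\qquad Y_{jk}=(1-G_j/G_k)\Lambda_{jk}+v_jv_k^\dagger\quad(j\ne k).$$
Use $Y$, $p_j=\Lambda_{jj}$ and $s_j=v_j/|v_j|$ as integration variables. The Jacobian of the off-diagonal substitution cancels Weyl's weight. Hence
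$$\mathcal I_\varepsilon=C_1\int\delta_\varepsilon(Y)\prod_j(a+Y_{jj})_+^{r-1}\left[\int\psi(\Lambda)\prod_jdq_j\,dp_j\,d\sigma(s_j)\right]dY.$$
Since $|p_j|\le\|\Lambda\|$, the inner integrand is supported in a bounded set that does not depend on $Y$. The inner integral is therefore bounded, and it is continuous at $Y=0$ by dominated convergence. At $Y=0$ we have $\Lambda=g^{-1}\mathcal Lg$. ∎

### 2.2 The Ruijsenaars gauge

Let $\mathfrak c=\{\lambda_1>\dots>\lambda_N\}$ and $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$. For $\lambda,\nu\in\mathfrak c$, write $\lambda\prec\nu$ if
$$\nu_1>\lambda_1\ge\nu_2>\lambda_2\ge\dots\ge\nu_N>\lambda_N.$$
The indicator of this condition is $\det[(\nu_i-\lambda_j)_+^0]$. Indeed, the matrix is unitriangular when $\lambda\prec\nu$, and otherwise it has a zero row or two equal rows.

We shall use Andréief's identity
$$\int_{\mathfrak c}\det[\alpha_i(t_k)]\det[\beta_j(t_k)]\,dt=\det\Big[\int_{\mathbb R}\alpha_i\beta_j\Big].$$
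Applying it $r-1$ times gives
$$\det\big[(\nu_i-\lambda_j)_+^{r-1}\big]=(r-1)!^N\operatorname{Vol}\big\{(\nu^1,\dots,\nu^{r-1})\mid\lambda\prec\nu^1\prec\dots\prec\nu^{r-1}\prec\nu\big\}. \tag{2.3}$$
For $r=1$ the volume means the indicator of $\lambda\prec\nu$. Define
$$K(t)=(1+t)_+^{r-1},\qquad D(t_1,\dots,t_N)=\det[K(t_i-t_j)]. \tag{2.4}$$

**Lemma 2.2.** *We have* $\displaystyle\lim_{\varepsilon\to0}\mathcal I_\varepsilon=C_2a^{N(r-1)}\int_{\mathfrak c}\psi(\lambda)D(\lambda/a)\,d\lambda$.

*Proof.* This time take $\Lambda=\operatorname{diag}(\lambda)$, $\lambda\in\mathfrak c$, with the weight $\Delta(\lambda)^2$.

We first recall the law of a rank-one update (cf. [FR05]). For generic $v\in\mathbb C^N$, the spectrum $\nu$ of $\Lambda+vv^\dagger$ satisfies
$$|v_j|^2=-\frac{\prod_i(\lambda_j-\nu_i)}{\prod_{k\ne j}(\lambda_j-\lambda_k)}.$$
This is a bijection between strictly interlacing $\nu$ and positive vectors $(|v_j|^2)$. Its Jacobian matrix has entries $|v_j|^2/(\nu_i-\lambda_j)$. By Cauchy's determinant formula, the Jacobian has modulus $\Delta(\nu)/\Delta(\lambda)$.

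Add the $r$ columns of $V$ one at a time. The Vandermonde factors telescope. By (2.3), the spectrum $\nu$ of $\Lambda+VV^\dagger$ then has, under $dV$, a density proportional to
$$\frac{\Delta(\nu)}{\Delta(\lambda)}\det\big[(\nu_i-\lambda_j)_+^{r-1}\big].$$

Let $h_\varepsilon$ be the centred Gaussian density of variance $\varepsilon$ on $\mathbb R$. The Harish-Chandra–Itzykson–Zuber formula [HC57, IZ80] states that
$$\int\delta_\varepsilon(\Phi-a\mathbf 1_N)\,dG=C_3\,\frac{\det[h_\varepsilon(\nu_i-a-\lambda_j)]}{\Delta(\nu)\Delta(\lambda)}.$$
All Vandermonde factors now cancel. Integrating over $\nu$ with Andréief's identity, we obtain
$$\mathcal I_\varepsilon=C_2\int_{\mathfrak c}\psi(\lambda)\det\Big[\int_{\mathbb R}(t-\lambda_j)_+^{r-1}h_\varepsilon(t-a-\lambda_i)\,dt\Big]d\lambda.$$
As $\varepsilon\to0$, the entries stay locally bounded and converge almost everywhere to $(a+\lambda_i-\lambda_j)_+^{r-1}$. ∎

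Comparing the two gauges gives the distribution we wanted.

**Theorem 2.3.** *For every nonnegative measurable symmetric function $\psi$,*
$$\frac1{N!}\int\psi(\mathcal L)\prod_{j=1}^Ndq_j\,dp_j\,d\sigma(s_j)=L^N\int_{\mathfrak c}\psi(\lambda)D(\lambda/a)\,d\lambda. \tag{2.5}$$

*Proof.* It suffices to treat continuous $\psi$ of compact support. By the two lemmas, (2.5) holds up to a factor independent of $a$ and $\psi$. To find the factor, take $\psi$ supported away from the walls of $\mathfrak c$ and let $a\to0$. On the left, $\mathcal L\to\operatorname{diag}(p)$. On the right, the matrix in (2.4) becomes unitriangular. Both sides tend to $L^N\int_{\mathfrak c}\psi$, so the factor is $1$. ∎

*Remark 2.4.* For $r=1$, the function $D(\lambda/a)$ is the indicator of $\lambda_i-\lambda_{i+1}\ge a$ for all $i$. In that case (2.5) also follows from Ruijsenaars's action-angle map [Ru95].

## 3. Thermodynamics of the dual gas

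We now regard $D$ as the Boltzmann weight of a gas on the line.

**Lemma 3.1.** *For $t\in\mathfrak c$ and $1\le k<N$,*
$$0\le D(t)\le D(t_1,\dots,t_k)\,D(t_{k+1},\dots,t_N)\le1.$$
*The middle inequality is an equality if $t_k-t_{k+1}\ge1$. Moreover, $D(t)=0$ unless $t_i-t_{i+r}\ge1$ for all $i$.*

*Proof.* Use (2.3) with $\lambda=t$ and $\nu_i=t_i+1$. Dropping the inequalities that link index $k$ to index $k+1$ enlarges the polytope to a product of two polytopes of the same kind. This gives the middle inequality. Iterating it gives $D\le1$, since $K(0)=1$. If $t_k-t_{k+1}\ge1$, the matrix in (2.4) is block triangular. Finally, $r$ interlacing steps force $\nu_{i+r}\le\lambda_i$. ∎

The grand partition function on an interval of length $\ell$ is
$$\Xi(\ell,z)=1+\sum_{N\ge1}z^N\int_{\ell>t_1>\dots>t_N>0}D(t)\,dt.$$
By Lemma 3.1 it is a polynomial in $z$ of degree at most $r(\ell+1)$, and
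$$0\le\log\Xi(\ell,z)\le\ell z\qquad(z\ge0). \tag{3.1}$$

**Proposition 3.2.** *All zeros of $\Xi(\ell,\cdot)$ are real and negative. For every $u\in\mathbb R$,*
$$\lim_{\ell\to\infty}\ell^{-1}\log\Xi(\ell,e^u)=f_r(u).$$

*Proof.* Consider the $M\times M$ matrices
$$A_M=\Big[\tfrac\ell MK\big(\tfrac{(i-j)\ell}M\big)\Big]_{i,j}.$$
By (2.3), all their minors are nonnegative. A matrix with this property has only real nonnegative eigenvalues [An87].

The coefficient of $z^N$ in $\det(\mathbf 1+zA_M)$ is a Riemann sum for the corresponding coefficient of $\Xi$, and it is at most $\ell^N/N!$. Hence $\det(\mathbf 1+zA_M)\to\Xi(\ell,z)$ locally uniformly. By Hurwitz's theorem,
$$\Xi(\ell,z)=\prod_j(1+z\xi_j),\qquad\xi_j>0.$$

Comparing the Taylor coefficients of the logarithms gives, for $m\ge1$,
$$\sum_j\xi_j^m=\lim_{M\to\infty}\operatorname{tr}A_M^m=\int_{[0,\ell]^m}K(t_1-t_2)\cdots K(t_m-t_1)\,dt.$$
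On the support of the integrand, the $m$ cyclic differences are at least $-1$ and sum to zero. Thus $|t_i-t_1|\le m$ there. It follows that
$$(\ell-2m)K^{*m}(0)\le\sum_j\xi_j^m\le\ell K^{*m}(0).$$
The convolution power is elementary, and (A.1) with $k=rm$ turns it into an integral:
$$K^{*m}(0)=\frac{(r-1)!^m\,m^{rm-1}}{(rm-1)!}=\frac r\pi\int_0^\pi\tau_r(\theta)^m\,d\theta. \tag{3.2}$$

Letting $m\to\infty$ shows that every $\xi_j$ lies in the compact interval $[0,\sup\tau_r]$. As $\ell\to\infty$, all moments of the measure $\ell^{-1}\sum_j\xi_j\delta_{\xi_j}$ converge. So this measure converges weakly to the image of $\frac r\pi\tau_r(\theta)\,d\theta$ under $\tau_r$. Integrating the continuous function $\xi^{-1}\log(1+e^u\xi)$ completes the proof. ∎

From (0.2), and (3.2) with $m=1$, we read off
$$0<f_r''\le f_r'\le f_r\le e^u,\qquad f_r'(-\infty)=0,\qquad f_r'(+\infty)=r. \tag{3.3}$$
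The entropy density is the Legendre transform
$$s_r(y)=\inf_{u\in\mathbb R}\,[f_r(u)-uy],\qquad y\ge0.$$
It is finite and continuous on $[0,r)$, with $s_r(0)=0$, and it equals $-\infty$ for $y>r$.

*Remark 3.3.* For $r=1$, (3.2) gives the Taylor series of Lambert's function $W$. Thus $f_1(u)=W(e^u)$ and $s_1(y)=y+y\log\frac{1-y}y$. This is the known hard-rod thermodynamics of the spinless system.

## 4. From the circle to the plane

### 4.1 Comparison with the Sutherland system

We call a half-open interval of length $L$ a *cell*. To a set of particles in a cell we attach the matrix (2.1) with
$$a=2\pi\hbar/L=1/(nL).$$
Fix $\delta>0$. The function $x^{-1}-(\pi/L)/\sin(\pi x/L)$ is bounded for $|x|\le L-2\delta$. So there is a constant $B=B(L,\delta)$ such that
$$|P_{jk}-\mathcal L_{jk}|\le\frac Bn\ \text{ if }|q_j-q_k|\le L-2\delta,\qquad |P_{jk}|\le\frac Bn\ \text{ if }|q_j-q_k|\ge2\delta. \tag{4.1}$$
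In the normalization (1.2), Theorem 2.3 becomes
$$\frac{n^N}{N!}\int\psi(\mathcal L)\prod_{j=1}^Ndq_j\,dp_j\,d\sigma(s_j)=\int_{\mathfrak c}\psi(at)D(t)\,dt. \tag{4.2}$$
A spectral interval of length $L$ therefore corresponds to an interval of length $nL^2$ for the dual gas.

**Lemma 4.1.** *Let $\varphi$ be continuous on $\mathbb R^2$ and constant outside a compact set, and let $\gamma>0$. There is $\varepsilon>0$ such that the following holds for every $B$ and all $n\ge n_0(\varphi,\gamma,B)$. If $X,P,\tilde P$ are Hermitian, and $|P_{jk}-\tilde P_{jk}|\le B/n$ for all $j,k$ outside a set of at most $\varepsilon n$ indices, then*
$$|\langle\rho[X,P]-\rho[X,\tilde P],\varphi\rangle|\le\gamma.$$

*Proof.* Let $\chi(p)=(p-\mathrm i)/(p+\mathrm i)$. By the Stone–Weierstrass theorem, $\varphi$ is uniformly within $\gamma/3$ of a finite sum $\sum_{m\in\mathbb Z}\varphi_m(x)\chi(p)^m$ with bounded $\varphi_m$.

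The difference $P-\tilde P$ is the sum of a Hermitian matrix of rank at most $2\varepsilon n$ and one of Hilbert–Schmidt norm at most $B$. The resolvent identity gives
$$\|\chi(P)-\chi(\tilde P)\|_2\le2\sqrt{2\varepsilon n}+2B.$$
Both $\chi(P)$ and $\chi(\tilde P)$ are unitary. Hence the integral of the $m$-th term changes by at most
$$|m|\,\sup|\varphi_m|\,\big(2\sqrt{2\varepsilon}+2B/\sqrt n\big).$$
The sum of these bounds is less than $\gamma/3$ for small $\varepsilon$ and large $n$. ∎

### 4.2 The free energy

For confining $H$, put
$$\mathcal G_H(u)=\int_{\mathbb R^2}f_r(u-H)-u.$$
By (3.3), this function is finite and strictly convex, and it tends to $+\infty$ as $u\to\pm\infty$. Its minimum $F(H)$ is attained at a unique point $u_H$. This point is determined by the condition that
$$\rho_H:=f_r'(u_H-H) \tag{4.3}$$
is a probability density. We shall repeatedly use that if convex functions converge pointwise to such a function, then their minima converge too.

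**Theorem 4.2.** *Let $H$ be confining and let $E_n$ have symbol $H$. Then $Z_n=\int e^{-E_n}d\mu_n$ satisfies*
$$\lim_{n\to\infty}\frac1n\log Z_n=F(H).$$

*Proof.* By dominated convergence, $F(H\pm\varepsilon(1+|H|))\to F(H)$ as $\varepsilon\to0$. So we may assume that $E_n=n\langle\rho_n,H\rangle$. Let $H\ge cw-C$ and fix $\gamma>0$.

**Upper bound.** Put $u=u_H$. Since $\operatorname{tr}|P|\ge\sum_j|p_j|$, we have
$$n\langle\rho_n,w\rangle\ge\sum_jw(q_j,p_j). \tag{4.4}$$
Also $n^n/n!\le e^n$. Hence the set where $\langle\rho_n,w\rangle>M$ contributes at most $e^{(C'-cM/2)n}$ to $Z_n$, with $C'$ depending only on $c$ and $C$. We make the following choices, in this order.

1. Take $M$ with $C'-cM/2\le F(H)$, and $\kappa\in(0,c]$ with $\kappa M\le\gamma$.

2. Put $H_0=\min(H,A)$ and $H_1=H_0+\kappa w$. Take $A>0$ large, and then $L$ small, so that
$$\sum_QL^2f_r\big(u-\inf_QH_1\big)\le\int f_r(u-H)+\gamma, \tag{4.5}$$
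where $Q$ runs over the squares of the grid $L\mathbb Z^2$. This is possible by dominated convergence, because $H_1\ge\kappa w-C$.

3. Take $\varepsilon$ from Lemma 4.1 for $H_0$ and $\gamma$.

4. Take finitely many cells of the grid $L\mathbb Z$ and a margin $\delta\in(0,L/2)$. Let $\mathcal O$ be the set of points of these cells at distance at least $\delta$ from $L\mathbb Z$, and put
$$\eta=\int_{(\mathbb R\setminus\mathcal O)\times\mathbb R}e^{-\kappa w}.$$
With many cells and a small margin, $\eta$ is as small as we please.

By (4.4) and a union bound over subsets of particles, the set where more than $\varepsilon n$ of the $q_j$ lie outside $\mathcal O$ contributes at most $(e^{C''}\eta^\varepsilon)^n$ when $\eta\le1$. Again $C''$ depends only on $c$ and $C$. We take $\eta$ so small that this is at most $e^{nF(H)}$ and that $e^{u+C}\eta\le\gamma$.

Define a block-diagonal matrix $\tilde P$ as follows. For each chosen cell, it has the block $\mathcal L$ of those particles of the cell that lie in $\mathcal O$. Every other particle gives the $1\times1$ block $p_j$. Put $\tilde\rho=\rho[X,\tilde P]$.

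Consider a configuration in neither of the two exceptional sets. By (4.1) and Lemma 4.1, for large $n$,
$$\langle\rho_n,H\rangle\ge\langle\rho_n,H_0\rangle\ge\langle\tilde\rho,H_0\rangle-\gamma.$$
Passing from $P$ to its diagonal blocks does not increase the trace norm. By (4.1), these blocks differ from $\tilde P$ by at most $B\sqrt n$ in trace norm. Thus $\langle\tilde\rho,w\rangle\le M+B/\sqrt n$, and for large $n$
$$\langle\rho_n,H\rangle\ge\langle\tilde\rho,H_1\rangle-3\gamma.$$

It remains to estimate $\int e^{-n\langle\tilde\rho,H_1\rangle}d\mu_n$. Sort the particles by cell, give each the factor $e^u$, and drop the condition that their total number is $n$. The sum then factorizes.

The particles outside $\mathcal O$ contribute at most $\exp(ne^{u+C}\eta)\le e^{\gamma n}$. In a cell, replace $H_1$ by its infimum on each square. The weight then depends only on the spectrum of $\mathcal L$. Let the positions range over the whole cell, and apply (4.2) and Lemma 3.1. This gives
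$$\int e^{-n\langle\tilde\rho,H_1\rangle}d\mu_n\le e^{(\gamma-u)n}\prod_Q\Xi\big(nL^2,e^{u-\inf_QH_1}\big).$$
By (3.1) and dominated convergence, Proposition 3.2 can be applied to all factors at once. With (4.5) we obtain
$$\limsup_{n\to\infty}n^{-1}\log Z_n\le F(H)+5\gamma.$$

**Lower bound.** Now use separated cells
$$I_i=\big[i(L+L^2),\,i(L+L^2)+L\big),\qquad|i|\le m,$$
and the squares $Q=I_i\times I_{i'}$. Assume that their total area exceeds $1$. Let $H^+$ equal $\sup_QH$ on each $Q$.

Let $\mathcal L_i$ be the matrix (2.1) of all particles in $I_i$. Let $\mathcal S$ be the set of configurations in which all positions and all eigenvalues of all $\mathcal L_i$ lie in $\bigcup_iI_i$. On $\mathcal S$, put $\tilde P=\bigoplus_i\mathcal L_i$ and $\tilde\rho=\rho[X,\tilde P]$.

For large $n$ we have $a\le L^2$, so the equality case of Lemma 3.1 applies. By (4.2),
$$Z_n':=\int_{\mathcal S}e^{-n\langle\tilde\rho,H^+\rangle}d\mu_n$$
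is the coefficient of $z^n$ in the polynomial
$$\Pi_n(z)=\prod_Q\Xi\big(nL^2,ze^{-\sup_QH}\big).$$

By Proposition 3.2, the convex functions $n^{-1}\log\Pi_n(e^u)-u$ converge to
$$\mathcal G^+(u)=\sum_QL^2f_r\big(u-\sup_QH\big)-u,$$
which tends to $+\infty$ at both ends. For large $n$ they therefore have minimizers $u_n$, and their minima converge to $\min\mathcal G^+$.

All zeros of $\Pi_n$ are negative. Hence $\Pi_n(e^{u_n}z)/\Pi_n(e^{u_n})$ is the generating function of a sum of $O(n)$ independent Bernoulli variables. Its mean is $n$, by the choice of $u_n$. When the mean of such a sum is an integer, it is also a most probable value [Da64]. So the value $n$ has probability at least $1/O(n)$, and
$$\lim_{n\to\infty}n^{-1}\log Z_n'=\min\mathcal G^+. \tag{4.6}$$

We next compare $Z_n$ with $Z_n'$. The block of $P$ belonging to $I_i$ equals
$$\int_{-1/2}^{1/2}e^{2\pi\mathrm itX_i/L}\,\mathcal L_i\,e^{-2\pi\mathrm itX_i/L}\,dt,$$
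where $X_i$ is the corresponding block of $X$. Its norm is thus at most $\|\mathcal L_i\|$. The entries of $P$ between different cells have modulus at most $\hbar/L^2$. Hence $\|P\|$ is bounded on $\mathcal S$, uniformly in $n$.

The measures $\rho_n$ and $\tilde\rho$ are therefore supported in a fixed compact set. On this set $H$ agrees with a continuous function of compact support. Take $\varepsilon<1$ from Lemma 4.1 for that function and $\gamma$, and put $\delta=\varepsilon L/4$.

The probability measure defined by the integral $Z_n'$ is invariant under translations modulo $L$ in each cell. So the expected number of particles within $\delta$ of an end of their cell is $2\delta n/L=\varepsilon n/2$. With probability at least $1/2$ there are at most $\varepsilon n$ of them. In that event (4.1) and Lemma 4.1 give
$$\langle\rho_n,H\rangle\le\langle\tilde\rho,H^+\rangle+\gamma.$$
Thus $Z_n\ge\frac12e^{-\gamma n}Z_n'$ for large $n$.

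Finally, let $L\to0$ and $mL\to\infty$. Then $\mathcal G^+\to\mathcal G_H$ pointwise, by dominated convergence. With (4.6) we get $\liminf n^{-1}\log Z_n\ge F(H)-\gamma$. ∎

### 4.3 Large deviations of the planar density

Let $\mathcal P$ be the space of probability measures on $\mathbb R^2$ with the weak topology. We identify an absolutely continuous measure with its density.

**Theorem 4.3.** *Let $H$ be confining and let $E_n$ have symbol $H$. Under the Gibbs measures $Z_n^{-1}e^{-E_n}d\mu_n$, the planar density $\rho_n$ satisfies a large deviation principle in $\mathcal P$ with speed $n$. The good rate function is*
$$\mathcal J(\rho)=\int_{\mathbb R^2}\big[H\rho-s_r(\rho)\big]+F(H) \tag{4.7}$$
*for absolutely continuous $\rho$, and $\mathcal J(\rho)=\infty$ otherwise. Its only zero is*
$$\rho_H(x,p)=\frac r\pi\int_0^\pi\frac{d\theta}{1+e^{H(x,p)-u_H}/\tau_r(\theta)}. \tag{4.8}$$

*Proof.* We use the following criterion [DZ98, Corollary 4.6.14]. Suppose that a sequence of laws on a locally convex Hausdorff space is exponentially tight, and that its limiting logarithmic moment generating function exists, is finite and is Gateaux differentiable. Then the large deviation principle holds, and the good rate function is the Legendre transform of that limit.

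We apply this to the space of finite signed measures, paired with $C_b(\mathbb R^2)$. It contains $\mathcal P$ as a closed subset.

For $\varphi\in C_b$, the sequence $E_n-n\langle\rho_n,\varphi\rangle$ has symbol $H-\varphi$. By Theorem 4.2, the limiting logarithmic moment generating function is
$$F(H-\varphi)-F(H).$$
For $\varphi,\varphi'\in C_b$, (3.3) shows that $\mathcal G_{H-\varphi-t\varphi'}(u)$ is of class $C^2$ in $(u,t)$, with positive second derivative in $u$. By the implicit function theorem, its minimum over $u$ is differentiable in $t$.

The sequence $E_n-\frac c2n\langle\rho_n,w\rangle$ has the confining symbol $H-\frac c2w$. By Theorem 4.2 and Markov's inequality, the event $\langle\rho_n,w\rangle>M$ has probability at most $e^{(C'-cM/2)n}$ for large $n$, with $C'$ independent of $M$. The sets $\{\rho\in\mathcal P\mid\langle\rho,w\rangle\le M\}$ are compact, so the laws are exponentially tight.

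The criterion therefore applies. Absorbing $u$ into $\varphi$, we find that the rate function on $\mathcal P$ is
$$F(H)+\sup_{\varphi\in C_b}\Big[\langle\rho,\varphi\rangle-\int f_r(\varphi-H)\Big].$$
By bounded approximation, almost everywhere for both $\rho$ and Lebesgue measure, the supremum may be taken over all bounded measurable $\varphi$.

If $\rho$ charges a Lebesgue null set, large multiples of its indicator make the supremum infinite. If $\rho$ has a density, maximize pointwise under the constraint $|\varphi|\le T$ and let $T\to\infty$. The maxima are bounded below by the integrable function $-f_r(-H)$, and they increase to $H\rho-s_r(\rho)$. Monotone convergence gives (4.7).

Finally,
$$\mathcal J(\rho)=\int\big[f_r(u_H-H)-(u_H-H)\rho-s_r(\rho)\big].$$
The integrand is nonnegative, and it vanishes exactly where $\rho=f_r'(u_H-H)$. ∎

## 5. Applications

### 5.1 The possible droplets

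Theorem 4.3 shows that densities exceeding $r$ are superexponentially rare. They are in fact impossible. This is a matrix counterpart of the Berger–Shaw inequality for hyponormal operators [BS73], and it turns out to be the only restriction.

**Theorem 5.1.** *A measure $\rho\in\mathcal P$ is the weak limit of the planar densities of a sequence of points of $\mathcal C_n$, $n\to\infty$, if and only if it has a density bounded by $r$.*

*Proof.* Suppose that $\rho_n\to\rho$. Let $I$ be a cell whose endpoints are not atoms of the first marginal of $\rho$. Let $\tilde P$ be the direct sum of the matrix $\mathcal L$ of the particles in $I$ and the block of $P$ belonging to the other particles.

Given $\varepsilon>0$, there is $\delta>0$ such that, for large $n$, at most $\varepsilon n$ particles lie within $\delta$ of the endpoints of $I$. By (4.1) and Lemma 4.1, $\rho[X,\tilde P]$ converges to $\rho$ on continuous functions of compact support.

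By (2.2), a bounded open interval $J$ contains at most $r(|J|/a+1)=r(n|I||J|+1)$ eigenvalues of $\mathcal L$. Hence
$$\rho(\operatorname{int}I\times J)\le r|I||J|.$$
Only countably many endpoints were excluded, so this bound holds for all open rectangles. Thus $\rho$ is at most $r$ times Lebesgue measure.

Conversely, let $\rho$ have compact support and $\sup\rho<r$. Then $\mathcal J(\rho)<\infty$, say for $H=w$. By Theorem 4.3, every neighbourhood of $\rho$ contains a value of $\rho_n$ for all large $n$. Any probability density bounded by $r$ is a weak limit of such densities, obtained by truncating, normalizing and dilating. A diagonal argument finishes the proof. ∎

### 5.2 Ground states

**Corollary 5.2.** *If $H$ is confining and $E_n$ has symbol $H$, then*
$$\lim_{n\to\infty}\frac1n\inf_{\mathcal C_n}E_n=\min\Big\{\int H\rho\ \Big|\ \rho\in\mathcal P,\ \rho\le r\Big\}. \tag{5.1}$$
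*Suppose that $\{H<E\}$ and $\{H\le E\}$ both have area $1/r$. Then along any sequence of states with $E_n=\inf E_n+o(n)$, the planar density converges to $r$ times the indicator of $\{H<E\}$.*

*Proof.* For $\beta>1$ we have
$$\int e^{-\beta E_n}d\mu_n\le e^{-(\beta-1)\inf E_n}Z_n.$$
Theorem 4.2 then gives
$$\limsup_{n\to\infty}n^{-1}\inf E_n\le\frac{F(H)-F(\beta H)}{\beta-1}.$$
Let $\rho$ have compact support and $\sup\rho<r$. Since rate functions are nonnegative, $-F(\beta H)\le\beta\int H\rho-\int s_r(\rho)$. Letting $\beta\to\infty$ bounds the upper limit by $\int H\rho$.

The minimum in (5.1) is attained by filling a sublevel set of $H$, which is bounded. Dilating this minimizer slightly proves the inequality $\le$ in (5.1).

Along states with $E_n=\inf E_n+o(n)$, the integrals $\langle\rho_n,H\rangle$ are bounded, by Definition 1.1. So the $\rho_n$ are tight, and $E_n/n-\langle\rho_n,H\rangle\to0$. The first part of the proof of Theorem 5.1 applies to subsequences, so every limit point has density at most $r$. Lower semicontinuity of $\langle\cdot,H\rangle$ gives the reverse inequality, and shows that every limit point is a minimizer. Under the last hypothesis the minimizer is unique. ∎

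### 5.3 The spin Calogero gas in a trap

Let $U$ be continuous with $U(x)\ge c|x|-C$, and let $\beta>0$. By (1.1), the energy $\beta\operatorname{tr}\big(\frac12P^2+U(X)\big)$ equals
$$\beta\sum_{j=1}^n\Big[\frac{p_j^2}2+U(q_j)\Big]+\frac\beta{(2\pi n)^2}\sum_{j<k}\frac{|s_js_k^\dagger|^2}{(q_j-q_k)^2}.$$
Its symbol is $H=\beta\big(\frac12p^2+U(x)\big)$. So (0.3) gives the free energy of this gas at every temperature and in every such trap. The limiting distributions of the positions and of the Lax eigenvalues are the two marginals of (4.8).

For $r=2$ we have $|s_js_k^\dagger|^2=\frac12(1+\mathbf n_j\cdot\mathbf n_k)$, with unit vectors $\mathbf n_j\in\mathbb R^3$. This case is a classical Heisenberg fluid with inverse-square antiferromagnetic exchange.

### 5.4 The motion of a droplet

For $\varphi(x,p)=\int e^{\mathrm i(k_1x+k_2p)}\,\mathfrak m(dk)$, define the Weyl-ordered matrix
$$\varphi^W=\int e^{\mathrm i(k_1X+k_2P)}\,\mathfrak m(dk).$$
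For polynomials of degree at most two we use symmetric ordering.

Let $h=h_2+h_0$ be real. Here $h_2$ is a polynomial of degree at most two, and $h_0$ is given by a finite complex measure $\mathfrak m$ with all absolute moments finite. Denote the Hamiltonian flow of $h$ on $\mathbb R^2$ by $\phi_t$.

The invariant Hamiltonian $\operatorname{tr}h^W$ generates the equations
$$\dot X=(\partial_ph)^W,\qquad\dot P=-(\partial_xh)^W,\qquad\dot V=0.$$
Their right-hand sides grow at most linearly, so they define a complete flow on $\mathcal C_n$. The following statement is of Egorov type. For $r=1$ and $h=\frac12p^2+U(x)$ in the above class, it gives the kinetic equation of [BKMC21].

**Proposition 5.3.** *For $\varphi\in C_c^\infty(\mathbb R^2)$ and $T>0$ there is a constant $C$ such that, for all $n$, all initial points in $\mathcal C_n$ and all $|t|\le T$,*
$$|\langle\rho_n(t),\varphi\rangle-\langle\rho_n(0),\varphi\circ\phi_t\rangle|\le C/n.$$

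*Proof.* For Hermitian $A$ and $A'$, Duhamel's formula gives
$$\|e^{\mathrm iA}e^{\mathrm iA'}-e^{\mathrm i(A+A')}\|_1\le\tfrac12\|[A,A']\|_1.$$
Combined with (1.3), this yields, for $\psi\in C_c^\infty$ and $b\in\{\partial_xh_0,\partial_ph_0\}$,
$$\operatorname{tr}\psi^W=n\langle\rho_n,\psi\rangle+O(1),\qquad\operatorname{tr}(\psi^Wb^W)=\operatorname{tr}(\psi b)^W+O(1). \tag{5.2}$$
The errors are bounded in terms of $h$ and $\int(1+|k|)^2|\hat\psi(k)|\,dk$. If $b$ is affine, the second relation is exact. This follows by differentiating $\operatorname{tr}e^{\mathrm i(k_1X+k_2P)}$ in $k$ and integrating by parts.

Put $\varphi_s=\varphi\circ\phi_{t-s}$, so that $\partial_s\varphi_s+\{\varphi_s,h\}=0$. Along the matrix flow,
$$\frac d{ds}\operatorname{tr}\varphi_s^W=\operatorname{tr}\big[(\partial_s\varphi_s)^W+(\partial_x\varphi_s)^W(\partial_ph)^W-(\partial_p\varphi_s)^W(\partial_xh)^W\big].$$
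By (5.2) this is $O(1)$, uniformly for $|s|,|t|\le T$. Integrate from $0$ to $t$ and apply the first relation in (5.2). ∎

## 6. Discussion

We have shown that, for each fixed $r$, the spaces $\mathcal C_n$ behave for large $n$ as the space of planar densities between $0$ and $r$. Liouville volume becomes the entropy $\int s_r(\rho)$, and the matrix flows of Subsection 5.4 become area-preserving flows. The proof singles out $X$ when it cuts the line into cells, yet the entropy it produces is invariant under all area-preserving maps.

Formula (4.8) is an average of Fermi distributions. The classical system thus has the thermodynamics of free fermions with a band of internal energies $-\log\tau_r(\theta)$ and total weight $r$. In our argument the band appears as the limiting spectrum of the kernel $K$.

Two regimes are not covered. The first is that of $r$ growing with $n$. The second is that of times growing with $n$, where one would like to know whether a non-integrable Hamiltonian drives the planar density towards (4.8).

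## Appendix. An integral

For integers $k\ge1$ we used the identity of Nuttall and Bouwkamp [Bo86],
$$\frac1\pi\int_0^\pi\Big(\frac{e^{\theta\cot\theta}\sin\theta}\theta\Big)^kd\theta=\frac{k^k}{k!}. \tag{A.1}$$
The right-hand side is the residue of $e^{k\zeta}\zeta^{-k}$ at $0$. Deform a small circle around $0$ into the curve
$$\zeta=\theta\cot\theta+\mathrm i\theta=\frac{\theta e^{\mathrm i\theta}}{\sin\theta},\qquad|\theta|<\pi,$$
whose ends go to $\operatorname{Re}\zeta=-\infty$. On this curve $e^\zeta/\zeta=e^{\theta\cot\theta}\sin\theta/\theta$, which is real and even in $\theta$. The real part of $d\zeta/d\theta$ is odd and contributes nothing. The imaginary part equals $1$, and this gives (A.1).
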